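# A 2-supercyclic operator with no cyclic vector and no adjoint eigenvalue, and the failure of Ansari's theorem for $n$-supercyclicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an invertible Hilbert space operator $T$ under which a plane has dense orbit, although $T$ has no cyclic vector and $T^*$ has no eigenvalue. For every $p\ge1$, the least dimension of a subspace with dense orbit under $T^p$ is exactly $2p$. No finite-dimensional subspace has dense orbit under $T^{-1}$. This answers the cyclicity problem and the Ansari problem for $n$-supercyclic operators in the negative, for every $n\ge2$.

## 1. Introduction

Let $T$ be a bounded operator on an infinite-dimensional Banach space. Write $\operatorname{sc}(T)$ for the least dimension of a subspace $L$ whose orbit $\bigcup_{k\ge0}T^kL$ is dense, and put $\operatorname{sc}(T)=\infty$ if no finite-dimensional subspace has this property. Following Feldman [9], $T$ is *$n$-supercyclic* if $\operatorname{sc}(T)\le n$.

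The case $n=1$ is well understood [2]. A supercyclic operator is cyclic, its inverse (if it exists) is supercyclic, and its powers are supercyclic (Ansari [1]). A somewhere dense orbit of a line is dense (Bourdon–Feldman [3]). For $n\ge2$, the best previous results I know are the following.

**Cyclicity.** An $n$-supercyclic operator can fail to be cyclic because $T^*$ has a multiple eigenvalue [4, 8]. Feldman [9] and Bourdon, Feldman and Shapiro [4] asked:

> If $T$ is $n$-supercyclic and $T^*$ has no eigenvalue, must $T$ be cyclic?

See also Shkarin [12, §13.3]. Natural candidates for a counterexample are the non-cyclic operators $U\oplus U$, where $U$ is hypercyclic and symmetric for a non-zero continuous bilinear form. Shkarin showed that these are never $n$-supercyclic [12, Proposition 13.18].

**Powers.** Trivially $\operatorname{sc}(T^p)\le p\operatorname{sc}(T)$: use the subspace $L+TL+\dots+T^{p-1}L$. The Ansari problem asks whether powers of an $n$-supercyclic operator are $n$-supercyclic; it is recorded as open in [7, 8]. Shkarin [11] proved the analogous statement for *strongly* $n$-supercyclic operators, which have a dense orbit in the Grassmannian. Ernst [7, 8] showed that this class is strictly smaller.

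We settle both problems, and the corresponding question for inverses, with one operator.

**Theorem.** *Let $\mathbb K=\mathbb R$ or $\mathbb C$. There is a bounded invertible operator $T$ on a separable infinite-dimensional Hilbert space over $\mathbb K$ such that:*

* **(A)** *$\operatorname{sc}(T^p)=2p$ for every $p\ge1$. In particular, $T$ is 2-supercyclic.*
* **(B)** *$\varphi(T)$ has dense range for every non-zero polynomial $\varphi$. In particular, $T^*$ has no eigenvalue.*
* **(C)** *$T$ has no cyclic vector.*
* **(D)** *$\operatorname{sc}(T^{-1})=\infty$.*

Thus the trivial bound for powers is attained for all $p$ simultaneously.

**Corollary.** *For every $n\ge2$ there is an invertible, non-cyclic, $n$-supercyclic Hilbert space operator $U$, without adjoint eigenvalues, such that neither $U^{-1}$ nor any $U^p$ with $p\ge2$ is $n$-supercyclic. There is also an operator without adjoint eigenvalues that is not $n$-supercyclic, although some plane has a somewhere dense orbit.*

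*Proof.* Take $U=T^{\lfloor n/2\rfloor}$. For the second assertion take $T^n$. If the plane $E$ has dense $T$-orbit, then the $T^n$-orbits of $E,TE,\dots,T^{n-1}E$ have dense union, so one of them is somewhere dense. ∎

**Method.** The lower bound in (A) adapts Ernst's finite-dimensional method [7, §§2.3, 2.8]. He puts a candidate subspace in echelon form relative to an invariant flag. The bottom rows bound some coefficients, these coefficients become negligible in the higher rows, and the dimensions required by the separate layers add up. We construct a flag $0\subset Y\subset X$ for which this argument works and each layer requires $p$ dimensions.

The space is built by imposing a sparse sequence of approximate relations. This technique goes back to Enflo [6] and Read [10], and was used in linear dynamics by De la Rosa and Read [5] and Shkarin [13]. The proof below uses only textbook analysis.

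## 2. Lacunary series

For $\rho\ge1$, let $A_\rho$ be the Banach algebra of Laurent series $f=\sum_{n\in\mathbb Z}f_nz^n$, with $f_n\in\mathbb K$ and
$$|f|_\rho=\sum_n\rho^{|n|}|f_n|<\infty .$$
For a pair $x=(\pi_1x,\pi_2x)\in A_\rho^2$, put $|x|_\rho=|\pi_1x|_\rho+|\pi_2x|_\rho$. We abbreviate $|\cdot|_1$ to $|\cdot|$. Multiplication by $z$ is an isometry for this norm. Put $v_1=(1,0)$, $v_2=(0,1)$ and $R=2^{24}$.

Elements of $A_2$ are holomorphic on the annulus $\Omega=\{1/2<|z|<2\}$, so $A_2$ is an integral domain.

Call a subset of $A_2$ or $A_2^2$ *tame* if it is bounded for $|\cdot|_2$ and compact for $|\cdot|$. Closed $|\cdot|_2$-balls are tame, as are sums and products of tame sets. On a tame set, convergence for $|\cdot|$ implies convergence for every $|\cdot|_\rho$ with $\rho<2$, and hence locally uniform convergence on $\Omega$.

**Lemma 1.** *Let $F=\sum_jz^{n_j}f_j$ be a finite sum, with all $f_j$ in $A_\rho$ or all in $A_\rho^2$. Divide its terms into groups so that exponents $n_j$ from different groups differ by at least $\ell$. If $F_1,F_2,\dots$ are the sums of the groups, then*
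$$\sum_g|F_g|\le |F|+2\rho^{-\ell/2}\sum_j|f_j|_\rho .$$

*Proof.* Truncating $f_j$ to the indices $|n|<\ell/2$ changes it by at most $\rho^{-\ell/2}|f_j|_\rho$ in the norm $|\cdot|$. After truncation the groups have disjoint supports, so their norms add. ∎

### Parameters

Call a Laurent polynomial *rational* if its coefficients lie in a fixed countable dense subfield of $\mathbb K$. Let $(m_i)_{i\ge1}$ list the non-zero pairs of rational Laurent polynomials, each infinitely often.

At stage $i$ we shall choose a number $\Lambda_i$ and then an integer $k_i$. Put $k_0=0$ and
$$b_i=|m_i|+i,\qquad a_i=\Lambda_i^{10},\qquad e_i=(a_i,b_i),\qquad r_i=z^{k_i}e_i-m_i,$$
$$\varepsilon_i=b_i/a_i,\qquad \delta_i=2^{-k_i/8},$$
$$C_N=1+\sum_{i\le N}i|r_i|_R,\qquad \Gamma_i=C_{i-1}+i|m_i|_R+i|e_i|.$$
Note that $\Gamma_i$ does not depend on $k_i$. We always require
$$\Lambda_i\ge\max(10,b_i,C_{i-1}),\qquad k_i\ge\max(k_{i-1}+8,\Gamma_i).\tag{1}$$
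It follows that
$$i,|m_i|\le\Lambda_i,\qquad \Lambda_i^{-10}\le\varepsilon_i\le\Lambda_i^{-9},\qquad \delta_i\le\Gamma_i^{-2}\le\Lambda_i^{-20},\qquad \delta_{i+1}\le\delta_i/2 .$$

Our operator will be multiplication by $z$ in a space in which $r_i\to0$.

A *series* is a sequence $\xi=(w,h_1,h_2,\dots)$ with $w\in A_2^2$ and $h_i\in A_2$. Functions multiply series entrywise. Put
$$S_N\xi=w+\sum_{i\le N}h_ir_i,\qquad [\xi]_\rho=\max\Big(|w|_\rho,\ \sup_i|h_i|_\rho/i\Big).$$
Then $|S_N\xi|_\rho\le C_N[\xi]_\rho$ for $1\le\rho\le R$.

**Lemma 2.** *Let $\rho\in\{2,R\}$, and let $\xi,\eta$ be series with finite $[\cdot]_\rho$ and with $i$-th entries $h_i,h_i'$. Let $n\ge0$ be an integer and let $\lambda,\mu$ be scalars of modulus at most 1. Put*
$$D_N=|\lambda z^nS_N\xi-\mu S_N\eta|,\qquad \Delta_i=\tfrac12\rho^{-k_i/8}([\xi]_\rho+[\eta]_\rho).$$

*(a) If $n\le k_i/2$, then $D_{i-1}\le D_i+\Delta_i$.*

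*(b) If $n>k_i/2$, then, with $g=\mu h_i'$,*
$$|\lambda z^{n-k_i}S_{i-1}\xi-ge_i|+|\mu S_{i-1}\eta-gm_i|\le D_i+\Delta_i .$$

*(c) $|\pi_2S_{i-1}\xi|+|h_i|\le|\pi_2S_i\xi|+\frac12\rho^{-k_i/8}[\xi]_\rho$.*

*Proof.* Write $x=S_{i-1}\xi$ and $y=S_{i-1}\eta$, and drop the index $i$. Then $D_i$ is the norm of
$$-\mu(y-h'm)+z^n\lambda(x-hm)-z^k\mu h'e+z^{n+k}\lambda he .$$
The $\rho$-norms of the coefficients of $1,z^n,z^k,z^{n+k}$ sum to at most $\Gamma([\xi]_\rho+[\eta]_\rho)$. Since $4\Gamma\delta\le1$, the error in Lemma 1 with $\ell=k/2$ is at most $\Delta_i$.

(a) Use the groups $\{0,n\}$ and $\{k,n+k\}$. With $f=\lambda z^nh-\mu h'$ we obtain
$$|\lambda z^nx-\mu y-fm|+|f||e|\le D_i+\Delta_i.$$
Now use $|e|\ge|m|$.

(b) Use the groups $\{0\}$, $\{n,k\}$ and $\{n+k\}$. We obtain
$$|\mu y-gm|+|\lambda z^{n-k}(x-hm)-ge|+|\lambda||h||e|\le D_i+\Delta_i.$$
Again use $|e|\ge|m|$.

(c) Apply Lemma 1 in the same way to $\pi_2S_i\xi=\pi_2(x-hm)+z^kbh$, and use $b-|m|\ge1$. ∎

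Summing these inequalities with $\rho=2$ gives, for $M>N$,
$$D_N\le D_M+\delta_{N+1}([\xi]_2+[\eta]_2)\qquad\text{if }n\le k_{N+1}/2,\tag{2}$$
$$|S_N\xi|\le|S_M\xi|+\delta_{N+1}[\xi]_2,\qquad |\pi_2S_N\xi|\le|\pi_2S_M\xi|+\delta_{N+1}[\xi]_2.\tag{3}$$
These estimates involve only the first $M$ stages, so we may use them during the induction.

## 3. Choice of the parameters

Let $B_N=\{S_N\xi:[\xi]_2\le1\}$. This is a tame set determined by the first $N$ stages.

### 3.1. The condition that prevents cyclicity

Consider the following statement.

> $(I_N)$ There are no $x\in v_2+\frac14B_N$, $y\in v_1+\frac14B_N$ and $\varphi$ holomorphic on the disc $\{|z|<2\}$ such that $\varphi x=y$ on $\Omega$.

**Lemma 3.** *$(I_0)$ holds. If $(I_{i-1})$ holds and $\Lambda_i$ has been chosen, then $(I_i)$ holds for every sufficiently large $k_i$.*

*Proof.* For $N=0$, the value of $\det(x,y)$ at $z=1$ has modulus at least $9/16-1/16$. This proves $(I_0)$.

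Write $e=e_i$ and $m=m_i$. Suppose that $(I_i)$ fails for infinitely many values $k$ of $k_i$. For these $k$ we have
$$\varphi_k\big(x_k+h_k(z^ke-m)\big)=y_k+h_k'(z^ke-m),\tag{4}$$
where $x_k\in v_2+\frac14B_{i-1}$, $y_k\in v_1+\frac14B_{i-1}$ and $|h_k|_2,|h'_k|_2\le i$. Pass to a subsequence along which $x_k\to x$ and $y_k\to y$ in these tame sets.

By (3) with $N=0$, we have $|\pi_2x|\ge1/2$. Also $|x|\le2\Lambda_i$. Hence
$$|\det(x,e)|\ge a_i/2-2b_i\Lambda_i>0.$$
Taking the determinant of (4) with $e-z^{-k}m$ gives
$$\varphi_k\det(x_k,e-z^{-k}m)=\det(y_k,e-z^{-k}m).$$
On $1<|z|<2$, the two determinants converge locally uniformly to $\det(x,e)\not\equiv0$ and $\det(y,e)$. So $(\varphi_k)$ is bounded on every circle about $0$ in this annulus on which $\det(x,e)$ has no zero. Such circles have radii arbitrarily close to $2$.

By the maximum principle and Montel's theorem, a subsequence of $(\varphi_k)$ converges locally uniformly on the disc to some $\varphi$. It therefore converges in $A_{3/2}$.

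Now $g_k=\varphi_kh_k-h_k'$ is bounded in $A_{3/2}$, and (4) reads
$$(\varphi_kx_k-y_k-g_km)+z^kg_ke=0.$$
By Lemma 1, both summands tend to $0$ for $|\cdot|$. Thus $g_k\to0$ and $\varphi x=y$, contradicting $(I_{i-1})$. ∎

Lemma 3 leaves the residue classes of $k_i$ free. We use this freedom to control the powers of $T$.

### 3.2. Requirements

For $f,g\in A_2$, put
$$d(f,g)=\min\{|\lambda f-\mu g|:\lambda,\mu\in\mathbb K,\ \max(|\lambda|,|\mu|)=1\}.$$
This function is 1-Lipschitz in each variable for $|\cdot|$.

For $p\ge2$ and a non-empty tame set $K\subset\{q\in A_2:|q|=1\}$, let
$$\kappa(K,p)=\inf\ \max_{j\le p}d(z^{s_1}q_1,z^{s_j}q_j),$$
where the infimum is over $q_1,\dots,q_p\in K$ and *distinct* integers $s_1,\dots,s_p$. Call $(K,p)$ a *requirement* if $\kappa(K,p)>0$. Write $\mathbb S(Q)$ for the $|\cdot|$-unit sphere of a subspace $Q$.

**Lemma 4.** *There is a sequence of requirements $(K_t,p_t)_{t\ge1}$ with the following property. Whenever $Q\subset Q'\subset A_2$ are finite-dimensional and $1\le\dim Q<p$, there is $t$ such that $p_t=p$ and $K_t$ contains a neighbourhood of $\mathbb S(Q)$ in $\mathbb S(Q')$.*

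*Proof.* We first show that $\kappa=\kappa(\mathbb S(Q),p)$ is positive. We may take $s_1=0$. By Lemma 1, $d(q,z^sq')\ge1/2$ for all $q,q'\in\mathbb S(Q)$ once $|s|$ is large. So if $\kappa=0$, only finitely many tuples $(s_j)$ matter, and the infimum is attained by compactness. Then $Q$ contains the $p$ linearly independent functions $z^{-s_j}q_1$, which is impossible.

Choose a rational number $0<\theta<\kappa/4$. Choose a finite set $F$ of rational Laurent polynomials within Hausdorff distance $\theta/2$ of $\mathbb S(Q)$, distances being measured by $|\cdot|$. Let $M$ be an integer bounding $|\cdot|_2$ on $\mathbb S(Q')$. The tame set
$$K=\{q:|q|=1,\ |q|_2\le M,\ \operatorname{dist}(q,F)\le\theta\}$$
contains a neighbourhood of $\mathbb S(Q)$ in $\mathbb S(Q')$, and $\kappa(K,p)\ge\kappa-3\theta>0$. There are only countably many requirements of this form, and we enumerate them. ∎

Put $\kappa_t=\kappa(K_t,p_t)$.

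### 3.3. The induction

At the start of stage $t$ we choose $\tau_t\in(0,1)$ and define
$$\omega_t=(1,\tau_t),\qquad \theta_t=\frac{\tau_t}{2C_{t-1}},\qquad V_t^N=\omega_t+\theta_tB_N .$$
We shall have $\Lambda_t\ge1/\tau_t$.

Every element of $V_t^N$ is $S_N\eta$ for some $\eta=(\omega_t,0,0,\dots)+\theta_t\zeta$ with $[\zeta]_2\le1$. Call such an $\eta$ a *$t$-series*. It satisfies
$$[\eta]_2\le3,\qquad |S_{t-1}\eta-\omega_t|\le\tau_t/2.\tag{5}$$
Thus $|\pi_2S_{t-1}\eta|\ge\tau_t/2$. For $N\ge t$, (3) gives $|\pi_2S_N\eta|\ge\tau_t/2-3\delta_t>0$. Therefore
$$\pi_2y\ne0\qquad(y\in V_t^N,\ N\ge t-1).\tag{6}$$

Suppose that the stages before $i$ are complete. Stage $i$ has four steps.

**Step 1.** Choose $\nu_i\in(0,1]$ such that $|q\,\pi_2y|\ge\nu_i$ whenever $q\in K_i$, $t<i$ and $y\in V_t^{i-1}$. This is possible by (6) and compactness, because $A_2$ is an integral domain. Put
$$\tau_i=\frac{\min(\kappa_i,\nu_i)}{20\,C_{i-1}}.$$

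**Step 2.** For $t\le i$, define
$$\Sigma_{i,t}=\{s\in\mathbb Z:\ cz^sqm_i\in V_t^{i-1}\text{ for some }c\in\mathbb K,\ q\in K_t\}.$$
Choose $\gamma_i>0$ such that, for all $t\le i$ and $s\notin\Sigma_{i,t}$,
$$|y-cz^sqm_i|\ge\gamma_i\qquad(y\in V_t^{i-1},\ c\in\mathbb K,\ q\in K_t).\tag{7}$$

To see that $\gamma_i$ exists, note that $V_t^{i-1}$ and $K_tm_i$ are tame and do not contain $0$. For a fixed $s\notin\Sigma_{i,t}$, the closed cone $\mathbb Kz^sK_tm_i$ is disjoint from the compact set $V_t^{i-1}$, so their distance is positive. Moreover, Lemma 1 gives
$$|y-cz^sqm_i|\ge|y|+|c||qm_i|-2^{1-|s|/2}\big(|y|_2+|c||qm_i|_2\big).$$
For large $|s|$ this is at least $|y|/2$, uniformly in $y,c,q$.

**Step 3.** Choose $\Lambda_i\ge\max(1/\tau_i,1/\gamma_i)$, satisfying (1), so large that
$$3|q|_2\le\Lambda_i,\qquad |q\,\pi_2y|\ge1/\Lambda_i\qquad(t,t'\le i,\ q\in K_t,\ y\in V_{t'}^{i-1}).\tag{8}$$

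**Step 4.** Choose $k_i$ so that (1) and $(I_i)$ hold, and
$$k_i+s\not\equiv0\pmod{p_t}\qquad(t\le i,\ s\in\Sigma_{i,t}).\tag{9}$$
This is possible by Lemma 3 and the next lemma.

**Lemma 5.** *At most one $t\le i$ has $\Sigma_{i,t}\ne\varnothing$. For that $t$, the set $\Sigma_{i,t}$ has fewer than $p_t$ elements.*

*Proof.* Let $t'\le t\le i$, and suppose that
$$cz^sqm_i=S_{i-1}\eta,\qquad c'z^{s'}q'm_i=S_{i-1}\eta',$$
where $q\in K_t$, $q'\in K_{t'}$, $\eta$ is a $t$-series and $\eta'$ is a $t'$-series. By (6), $c$ and $c'$ are non-zero. Rescale $(c',c)$ to a pair $(\lambda,\mu)$ with $\max(|\lambda|,|\mu|)=1$, and put
$$D_N=|\lambda z^{s'}S_N(q'\eta)-\mu z^sS_N(q\eta')|.$$
Then $D_{i-1}=0$. We claim that
$$D_{t-1}\le\tau_t.\tag{10}$$

This is clear if $t=i$, so let $t<i$. Up to interchanging its two terms, $D_N$ has the form in Lemma 2 with $n=|s-s'|$. By (8), both $[q'\eta]_2$ and $[q\eta']_2$ are at most $\Lambda_l$ for $t\le l<i$.

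Suppose that $n>k_l/2$ for some $l$ in this range. Take the largest such $l$ and write $\Lambda=\Lambda_l$. We have $D_l\le\Lambda\delta_l$, by (2) if $l<i-1$ and trivially otherwise. Lemma 2(b), with $\lambda,\mu$ interchanged if necessary, gives
$$|\lambda z^{n-k_l}x-ge_l|+|\mu x'-gm_l|\le2\Lambda\delta_l .$$
Here $x,x'$ are the $(l-1)$-th partial sums of the two series. They have norm at most $\Lambda^2$, and by (8) their second coordinates have norm at least $1/\Lambda$.

The first coordinate of the first term gives $a_l|g|\le2\Lambda^2$, so $|g|\le2\Lambda^{-8}$. The second coordinates of the two terms then give
$$\max(|\lambda|,|\mu|)/\Lambda\le\Lambda|g|+2\Lambda\delta_l\le3\Lambda^{-7},$$
which is impossible. Hence $n\le k_t/2$, and (2) gives $D_{t-1}\le2\Lambda_t\delta_t\le\tau_t$. This proves (10).

Suppose that $t'<t$. Put $y'=S_{t-1}\eta'\in V_{t'}^{t-1}$, so that $|y'|\le3C_{t-1}$. By (5) and (10),
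$$|\lambda z^{s'}q'\omega_t-\mu z^sqy'|\le2\tau_t.$$
The second coordinate gives $|\mu|\nu_t\le3\tau_t$, so $|\mu|\le3/(20C_{t-1})$. The first gives $|\lambda|\le3C_{t-1}|\mu|+2\tau_t\le11/20$. This contradicts $\max(|\lambda|,|\mu|)=1$. So $t'=t$, which is the first assertion.

Since $t'=t$, (5) and the first coordinate of (10) give
$$d(z^sq,z^{s'}q')\le2\tau_t<\kappa_t.$$
Thus $p_t$ distinct elements of $\Sigma_{i,t}$, with corresponding functions in $K_t$, would contradict the definition of $\kappa_t$. ∎

This completes the choice of the parameters.

## 4. The operator

Let $H$ be the Hilbert space of Laurent series with
$$\|f\|^2=4\sum_n(2R)^{2|n|}|f_n|^2<\infty.$$
By Cauchy–Schwarz, $|w|_R\le\|w\|$ for $w\in H\oplus H$. Let $\mathcal F$ be the Hilbert space of series with
$$\|\xi\|^2=\|w\|^2+\sum_i i^{-2}\|h_i\|^2<\infty.$$
Then $[\xi]_2\le[\xi]_R\le\|\xi\|$, and multiplication by $z$ is bounded and invertible on $\mathcal F$. Define
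$$\mathcal Z=\{\xi\in\mathcal F:|S_N\xi|\to0\},\qquad \mathcal Y=\{\xi\in\mathcal F:|\pi_2S_N\xi|\to0\}.$$
Both subspaces are invariant under $z$ and $z^{-1}$, and $\mathcal Z\subset\mathcal Y$.

**Lemma 6.**

*(a) $\mathcal Z$ and $\mathcal Y$ are closed.*

*(b) Let $\xi_j\to\xi$ in $\mathcal F$ and $N_j\to\infty$. If $\xi\notin\mathcal Z$, then $\liminf|S_{N_j}\xi_j|>0$. If $\xi\notin\mathcal Y$, then $\liminf|\pi_2S_{N_j}\xi_j|>0$.*

*(c) For $\xi\in\mathcal Y$ there is $\hat\xi\in A_2$ such that $|S_N\xi-(\hat\xi,0)|_2\le\delta_{N+1}\|\xi\|$ for all $N$.*

*Proof.* By (3), $\xi\in\mathcal Z$ if and only if $|S_N\xi|\le\delta_{N+1}\|\xi\|$ for every $N$. This is a closed condition. If it fails at $N$, then (3) gives
$$\liminf_j|S_{N_j}\xi_j|\ge|S_N\xi|-\delta_{N+1}\|\xi\|>0.$$
The same argument applies to $\mathcal Y$. This proves (a) and (b).

For (c), sum Lemma 2(c) with $\rho=R$ over all stages from $i$ onward. This gives $|h_i|\le8^{-k_i}\|\xi\|$. By Hölder's inequality,
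$$|h_i|_2\le|h_i|^{23/24}|h_i|_R^{1/24}\le i\,4^{-k_i}\|\xi\|.$$
Since $i|r_i|_2\le2^{k_i}\Gamma_i$, we get $|h_ir_i|_2\le2^{-k_i}\Gamma_i\|\xi\|\le\frac12\delta_i\|\xi\|$. So $S_N\xi$ converges in $A_2^2$ at the stated rate. Its limit has second coordinate $0$. ∎

**Definition.** Let $X=\mathcal F/\mathcal Z$ and $Y=\mathcal Y/\mathcal Z$. Let $T$ be the operator induced on $X$ by multiplication by $z$.

Thus $X$ is a separable Hilbert space, and $T$ is bounded and invertible. For $x\in X$, let $\tilde x$ be its representative orthogonal to $\mathcal Z$, and put $P_Nx=S_N\tilde x$. The maps $P_N$ are linear and satisfy $|P_Nx|\le C_N\|x\|$. Lemma 6(c) defines an injective linear map $u\mapsto\hat u$ from $Y$ to $A_2$.

Identify $w\in H\oplus H$ with the class of $(w,0,0,\dots)$. This map is continuous and injective, so $X$ is infinite-dimensional. Also $v_2\notin Y$.

A finitely supported series $\xi$ is congruent modulo $\mathcal Z$ to $(S_N\xi,0,0,\dots)$ for large $N$. Hence $H\oplus H$ is dense in $X$. Applying the same observation to the series whose only non-zero entry is $h_i=1$ gives
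$$\|T^{k_i}e_i-m_i\|_X=\|r_i\|_X\le2/i.$$
Consequently, **every tail of the sequence $(T^{k_i}e_i)$ is dense in $X$**. All $e_i$ lie in the plane spanned by $v_1,v_2$. So $\operatorname{sc}(T)\le2$, and $\operatorname{sc}(T^p)\le2p$.

### Proof of (B)

If some $\varphi(T)$ with $\varphi\ne0$ has non-dense range, the same holds for an irreducible factor of $\varphi$. This yields $\lambda\in\mathbb C\setminus\{0\}$ and a non-zero continuous $\mathbb K$-linear map $f:X\to\mathbb C$ with $f\circ T=\lambda f$.

Pairs of Laurent polynomials are dense in $X$, so $f(v_1)$ and $f(v_2)$ are not both zero. Since $b_i\to\infty$ and $b_i/a_i\to0$, we have $|f(e_i)|\to\infty$. By (1), $|f(e_i)|=O(k_i)$. Therefore
$$|f(T^{k_i}e_i)|=|\lambda|^{k_i}|f(e_i)|$$
tends to $0$ if $|\lambda|<1$, and to $\infty$ otherwise. Both alternatives contradict the density of every tail. ∎

### Proof of (C)

Suppose that $x_0$ is cyclic. By (B), $\varphi(T)x_0$ is cyclic for every non-zero polynomial $\varphi$, so cyclic vectors are dense. Hence there are $x\in X$ and a polynomial $\varphi$ with
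$$\|x-v_2\|<1/8,\qquad \|\varphi(T)x-v_1\|<1/8.$$
Represent $x$ and $\varphi(T)x$ by series $\xi$ and $\eta$ within distance $1/8$ of $(v_2,0,\dots)$ and $(v_1,0,\dots)$, respectively. Then $\varphi\xi-\eta\in\mathcal Z$. By Lemma 6(c), $|\varphi S_N\xi-S_N\eta|_2<1/8$ for large $N$. For such $N$,
$$S_N\xi\in v_2+\tfrac14B_N,\qquad \varphi S_N\xi\in v_1+\tfrac14B_N.$$
This contradicts $(I_N)$. ∎

## 5. Long orbit segments and the inverse

The next lemma shows that a long orbit segment between two given regions must come from one of the relations $r_i$.

**Lemma 7.** *Let $\xi_j\to\xi$ and $\eta_j\to\eta$ in $\mathcal F$, where $\xi,\eta\notin\mathcal Z$. Suppose that*
$$c_jz^{n_j}\xi_j-\eta_j\in\mathcal Z,\qquad c_j\in\mathbb K,\quad n_j\to\infty.$$
*For large $j$, let $i=i(j)$ be the largest index with $k_i<2n_j$. Then $i\to\infty$, and there are scalars $\alpha_j=O(\Lambda_i)$ such that*
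$$|\pi_2S_{i-1}\xi_j-\varepsilon_i\pi_1S_{i-1}\xi_j|=O(\delta_i),\tag{11}$$
$$|S_{i-1}\eta_j-\alpha_jz^{n_j-k_i}(\pi_1S_{i-1}\xi_j)m_i|=O(\Lambda_i^{-9}).\tag{12}$$
*The implied constants do not depend on $j$. Moreover, $\xi\in\mathcal Y$.*

*Proof.* Clearly $i\to\infty$. Rescale $(c_j,1)$ to $(\lambda,\mu)$ with $\lambda\ge0$ and $\max(\lambda,|\mu|)=1$. Write $x=S_{i-1}\xi_j$, $y=S_{i-1}\eta_j$ and $s=n_j-k_i$, and drop the index $i$ from the parameters.

For fixed $j$, the quantity $D_M=|\lambda z^{n_j}S_M\xi_j-\mu S_M\eta_j|$ tends to $0$ as $M\to\infty$. Since $n_j\le k_{i+1}/2$, (2) gives $D_i=O(\delta)$. Lemma 2(b) then gives
$$|\lambda z^sx-ge|+|\mu y-gm|=O(\delta),\qquad |g|=O(\Lambda|\mu|).\tag{13}$$
We have $|x|=O(\Lambda)$. By Lemma 6(b), $|x|$ and $|y|$ are bounded away from zero for large $j$.

The first term of (13) gives $|g|=O(\Lambda/a)=O(\Lambda^{-9})$. The second then gives $|\mu|=O(\Lambda^{-8})$. Thus $\lambda=1$ for large $j$. Now $|x|\le2a|g|+O(\delta)$, which together with the bound on $g$ in (13) gives $1/|\mu|=O(a\Lambda)$.

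Both $z^s\pi_1x-ag$ and $z^s\pi_2x-bg$ have norm $O(\delta)$. Eliminating $g$ proves (11). Since $|m|\le a$, substituting for $g$ in the second term of (13) gives
$$|\mu y-a^{-1}z^s(\pi_1x)m|=O(\delta).$$
Divide by $\mu$ and put $\alpha_j=1/(a\mu)$. This proves (12), because $a\Lambda\delta\le\Lambda^{-9}$.

Finally, (11) gives $|\pi_2x|=O(\Lambda^{-8})\to0$. So $\xi\in\mathcal Y$ by Lemma 6(b). ∎

We also use a simple observation. Suppose a finite-dimensional subspace $L\subset X$ has dense orbit under an operator $U$, and let $y\ne0$. Then there are scalars $c_j$, integers $n_j\to\infty$ and a convergent sequence of unit vectors $x_j\in L$ such that $c_jU^{n_j}x_j\to y$. Indeed, any finite union of the subspaces $U^nL$ is closed and nowhere dense, and the unit sphere of $L$ is compact.

### Proof of (D)

Suppose that $\operatorname{sc}(T^{-1})<\infty$. The observation gives $y_j=c_jT^{-n_j}x_j\to v_2$, where $x_j\to x\ne0$ and $n_j\to\infty$. Thus $c_j^{-1}T^{n_j}y_j=x_j$ for large $j$. Lemma 7, with $\xi_j=\tilde y_j$ and $\eta_j=\tilde x_j$, gives $v_2\in Y$. This is a contradiction. ∎

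## 6. Proof of (A)

It remains to prove the lower bound. Let $L$ be finite-dimensional with dense orbit under $T^p$.

Reduce $L$ relative to the flag $0\subset Y\subset X$ by writing
$$L=L_0\oplus G,\qquad L_0=L\cap Y.$$
By Lemma 6(b) and compactness of the unit sphere of $G$, there is $\beta>0$ such that, for all large $N$,
$$|\pi_2P_Nw|\ge\beta\|w\|\qquad(w\in G).\tag{14}$$

Let $L_1$ be the subspace of those $x\in L$ for which $\psi(x)=\lim_N\pi_2P_Nx$ exists in $A_1$. The linear map $\psi$ has kernel $L_0$. Put
$$Q'=\{\hat u:u\in L_0\},\qquad Q=Q'\cap\psi(L_1).$$
Then
$$\dim L\ge\dim L_0+\dim\psi(L_1)\ge2\dim Q.\tag{15}$$
We show that $\dim Q\ge p$.

Fix a non-zero $y\in H\oplus H$, to be specified later. Choose unit vectors $x_j\to u$ in $L$, scalars $c_j$, and multiples $n_j\to\infty$ of $p$, such that $y_j=c_jT^{n_j}x_j\to y$. Apply Lemma 7 to
$$\xi_j=\tilde x_j,\qquad \eta_j=(y,0,0,\dots)+\widetilde{(y_j-y)}.$$
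It gives $u\in L_0$, and $\hat u\ne0$ because $u\ne0$. Write $i=i(j)$, $P=P_{i-1}$ and $x_j=u_j+w_j$, where $u_j\in L_0$ and $w_j\in G$. Then $u_j\to u$ and $\hat u_j\to\hat u$.

**Step 1: the bottom row makes $w_j$ negligible in the top row.** Lemma 6(c) gives $|Pu_j-(\hat u_j,0)|=O(\delta_i)$. So (11) becomes
$$|\pi_2Pw_j-\varepsilon_i\pi_1Px_j|=O(\delta_i).\tag{16}$$
Since $|Px_j|\le\Lambda_i$, (14) yields $\|w_j\|=O(\Lambda_i^{-8})$. Hence $|Pw_j|=O(\Lambda_i^{-7})$, and
$$|\pi_1Px_j-\hat u_j|=O(\Lambda_i^{-7}).\tag{17}$$

**Step 2: $\hat u\in Q$.** Put $w_j'=w_j/\varepsilon_i$. Since $\delta_i/\varepsilon_i\to0$, (16) and (17) show that $\pi_2Pw_j'\to\hat u$ in $A_1$. By (14), $(w_j')$ is bounded. Let $w\in G$ be a subsequential limit.

Fix $N$ and a Laurent polynomial $f$. Apply (3) to the series $\widetilde{w_j'}-(fv_2,0,0,\dots)$. For large $j$,
$$|\pi_2P_Nw_j'-f|\le|\pi_2Pw_j'-f|+\delta_{N+1}(\|w_j'\|+|f|_2).$$
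Let $j\to\infty$ along the subsequence, and then let $N\to\infty$. We obtain
$$\limsup_N|\pi_2P_Nw-\hat u|\le2|\hat u-f|.$$
Laurent polynomials are dense in $A_1$, so $w\in L_1$ and $\psi(w)=\hat u$.

Thus $\hat u\in Q\setminus\{0\}$, whichever $y$ was chosen. In particular $\dim Q\ge1$, which settles the case $p=1$.

**Step 3: $\dim Q\ge p$.** Suppose that $1\le\dim Q<p$. Choose $t$ by Lemma 4 for $Q\subset Q'$ and $p$, and carry out the argument above with $y=\omega_t$.

For large $j$ we have $i\ge t$ and $\|y_j-\omega_t\|\le\theta_t$, so $S_{i-1}\eta_j\in V_t^{i-1}$. By Step 2, the functions $q_j=\hat u_j/|\hat u_j|\in\mathbb S(Q')$ converge to a point of $\mathbb S(Q)$. Hence $q_j\in K_t$ for large $j$.

Combine (12) and (17), using $\alpha_j=O(\Lambda_i)$ and $|m_i|\le\Lambda_i$. With the scalars $\alpha_j'=\alpha_j|\hat u_j|$, we get
$$|S_{i-1}\eta_j-\alpha_j'z^{n_j-k_i}q_jm_i|=O(\Lambda_i^{-5}).$$
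For large $j$ this is less than $1/\Lambda_i\le\gamma_i$. By (7), $n_j-k_i\in\Sigma_{i,t}$. Then (9) says that $n_j$ is not divisible by $p_t=p$, a contradiction.

Therefore $\dim Q\ge p$, and (15) gives $\dim L\ge2p$. This completes the proof of the Theorem. ∎
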